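\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathbb U}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
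\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Vec}{\operatorname{Vec}}

\begin{document}

\title[Modular categories of dimension $p^aq^b$ and of cube-free dimension]
{Integral modular categories of Frobenius-Perron dimension $p^aq^b$ and of
cube-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the weakly group-theoretical integral modular categories of
dimension $N$ are all group-theoretical if and only if $N$ has no divisor
$p^2q^{2k}$, where $p$ and $q$ are distinct primes and $p\mid q^k+1$.
We also prove that every modular category of odd cube-free dimension is
solvable. The same criterion therefore applies to all integral modular
categories when $N=p^aq^b$ and when $N$ is cube-free.
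\end{abstract}

\maketitle

\section{Introduction}

A group-theoretical modular category can be described by a finite group and
cohomological data \cite{NNW}. A first step in classifying the integral modular
categories of a given dimension $N$ is thus to decide whether any of them fails
to be group-theoretical.

This has been done for several shapes of $N$. Let $p$ and $q$ be distinct
primes. There are no such categories in dimension $p^n$ \cite{DGNO1}, $pq^4$
\cite{BGH}, $pq^5$ \cite{DT}, or more generally $cq^n$ with $c$ square-free
(see \cite{DN} for odd $q$, and \cite{Bu1}). Examples of dimension $4q^2$ appear
in \cite{GNN,NR}. Dimension $p^2q^2$ was studied in \cite{BGH}. The statement
made there for odd dimension was corrected in \cite{GPR}: for $p<q$, examples
exist exactly when $p\mid q+1$. A sufficient condition in terms of the
dimensions of simple objects is given in \cite{Y}.

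Call a positive integer \textbf{exceptional} if it is divisible by $p^2q^{2k}$
for some distinct primes $p,q$ and some $k\ge1$ with $p\mid q^k+1$. Our main
result is the following.

\begin{theorem}\label{main}
Let $N$ be a positive integer.
\begin{enumerate}
\item[(a)] If $N$ is exceptional, there is a solvable integral modular category
of dimension $N$ that is not group-theoretical.
\item[(b)] If $N$ is not exceptional, every weakly group-theoretical integral
modular category of dimension $N$ is group-theoretical.
\item[(c)] Suppose that $N$ is not exceptional, and that $N$ is cube-free or
divisible by the squares of at most two primes. Then every integral modular
category of dimension $N$ is group-theoretical.
\end{enumerate}
\end{theorem}

For example, integral modular categories of dimension $5^a11^b$ are always
group-theoretical. In dimension $3^a7^b$ there is a non-group-theoretical one
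if and only if $a\ge6$ and $b\ge2$.

Part (a) extends the construction of \cite{GPR}, which is the case $k=1$. Part
(b) rests on Natale's description of the core \cite{Na2}. It is an open question
whether every integral fusion category is weakly group-theoretical
\cite[Question 2]{ENO2}, and the main work in (c) is to settle a new case of it.

\begin{theorem}\label{cubefree}
Every modular category whose Frobenius-Perron dimension is an odd cube-free
integer is solvable.
\end{theorem}

Modular categories were known to be weakly group-theoretical in dimension
$p^aq^bc$ with $c$ square-free \cite{Na1}, and in odd cube-free dimension with
three repeated primes \cite[Proposition 3.8]{CP}. Theorem \ref{cubefree} allows
any number of primes. Its proof develops a theory of $p$-blocks for modular
data, modelled on Brauer's theory of blocks of defect one \cite{Br}. The
information at the different primes is then assembled into a symmetric
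subcategory, by counting arguments like those in Frobenius' theorem on
Frobenius groups. We are not able to remove the extra hypothesis in (b) for all
$N$. Subsection \ref{conclusions} describes what remains.

\section{Some general results}

We work over $\mathbb C$. An integral braided fusion category is always given
its canonical spherical structure, so that $d_X=\FPdim(X)$ is the categorical
dimension. We write $\D'$ for the centralizer of $\D$, and $\C_{pt}$ and
$\C_{ad}$ for the pointed and adjoint subcategories.

Let $\C$ be an integral modular category of dimension $N$, with unnormalized
$S$-matrix $\tilde S$ and matrix of twists $T=\diag(\theta_X)$. Then
$d_X^2\mid N$ for all $X\in\Irr(\C)$ \cite{EG}, and $T^{N^3}=1$ \cite{E}.
The characters of the Grothendieck ring are
$\chi_Y(V)=\tilde S_{YV}/d_Y$, and their values on objects are algebraic
integers. If $L_V$ is the matrix of multiplication by $V$, then
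$\tilde SL_V\tilde S^{-1}=\diag(\chi_Y(V))$.

A modular category of odd integer dimension is integral \cite{GN}. Its symmetric
subcategories are Tannakian \cite[Corollary 2.50]{DGNO2}, and $\one$ is its only
self-dual simple object \cite[Corollary 8.2]{NS1}.

If $\E\cong\Rep(G)$ is a Tannakian subcategory of $\C$, the
de-equivariantization $\C_G$ is a faithfully graded $G$-crossed braided
category. Its trivial component $\C_G^0$ is modular of dimension $N/|G|^2$, and
$\C\cong(\C_G)^G$ and $\E'\cong(\C_G^0)^G$ \cite[Section 4]{DGNO2}. Solvability
is preserved by Deligne products, and by extensions and equivariantizations by
solvable groups. Fusion categories of dimension $p^aq^b$ are solvable, and
solvable categories are weakly group-theoretical
\cite[Proposition 4.5 and Theorem 1.6]{ENO2}.

We will use the following results.

\begin{theorem}[{\cite[Corollary 4.14 and Section 6]{DGNO1}}]\label{criterion}
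An integral modular category is group-theoretical if and only if it has a
symmetric subcategory $\cL$ with $(\cL')_{ad}\subseteq\cL$. This is always the
case if its dimension is a prime power.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Na2}}]\label{core}
If $\C$ is integral and weakly group-theoretical, and $\Rep(G)$ is a maximal
Tannakian subcategory, then $\C_G^0$ is pointed.
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.3 and Theorem 1.4]{Bu1}, see also
\cite[Theorem 1.1]{Bu2}}]\label{split}
If a prime $p$ divides no $d_X$, then $\C$ is the Deligne product of a pointed
modular category of $p$-power dimension and a modular category of dimension
prime to $p$. In particular this holds if $p^2\nmid N$.
\end{theorem}

Put $\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. There are linear
representations $\rho$ of $\SL_2(\ZZ)$ for which $\rho(\fs)$ and $\rho(\ft)$ are
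scalar multiples of $\tilde S$ and $T$. Let $\sigma_a$ be the Galois
automorphism that raises roots of unity to the power $a$.

\begin{theorem}[{\cite[Theorem II]{DLN}}]\label{congruence}
Let $\rho$ be such a representation and let $n$ be the order of $\rho(\ft)$.
Then $\rho$ factors through $\SL_2(\ZZ/n)$ and has entries in the $n$th
cyclotomic field. For $a\in(\ZZ/n)^\times$, the matrix
$G_a=\rho(\diag(a,a^{-1}))$ is a signed permutation matrix, and
$\sigma_a(\rho(\fs))=G_a\rho(\fs)$.
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 5]{NS2}}]\label{indicator}
For $m\ge1$ and simple objects $X,Y,V$, the $(X,Y)$ entry of
$\tilde ST^mL_VT^{-m}\tilde S^{-1}$ is the trace of an operator on
$\Hom(X\ot Y^*,V^{\ot m})$ whose $m$th power is the scalar $\theta_Y/\theta_X$.
\end{theorem}

This is the formula
$\nu^Z_{m,1}(V)=N^{-1}\sum_{W}\tilde S_{ZW}\theta_W^m\dim\Hom(W,V)$ for the
generalized Frobenius-Schur indicators. Here $W$ runs over the simple objects of
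$\mathcal Z(\C)\cong\C\boxtimes\C^{\rm rev}$, and $Z=X\boxtimes Y^*$.

\begin{lemma}\label{symmetric}
Let $\one\in\G\subseteq\Irr(\C)$. Suppose that
$\sum_{Y\in\G}\tilde S_{XY}d_Y=c\,d_X$ for all $X\in\G$. Then
$c=\sum_{Y\in\G}d_Y^2$, and $\G$ generates a symmetric subcategory.
\end{lemma}

\begin{proof}
Taking $X=\one$ gives $c$. Since $|\tilde S_{XY}|\le d_Xd_Y$, it follows that
$\tilde S_{XY}=d_Xd_Y$ for all $X,Y\in\G$. So $X$ and $Y$ centralize each other
\cite[Proposition 2.5]{M}.
\end{proof}

\section{dimension $p^aq^b$ and the weakly group-theoretical case}

In this section we prove parts (a) and (b) of Theorem \ref{main}. Since
categories of dimension $p^aq^b$ are solvable, this settles those dimensions.
We write $\C(A,Q)$ for the pointed modular category of a metric group $(A,Q)$,
and $b$ for the associated bicharacter.

\begin{theorem}\label{existence}
If $N$ is exceptional, there is a solvable integral modular category of
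dimension $N$ that is not group-theoretical.
\end{theorem}

\begin{proof}
There are pointed modular categories of every dimension, and subcategories of
group-theoretical categories are group-theoretical. So we may assume that
$N=p^2q^{2k}$, with $k$ minimal such that $p\mid q^k+1$. Let
\[
A=\FF_{q^{2k}},\qquad
Q(x)=\exp\Bigl(\tfrac{2\pi i}{q}\Tr_{\FF_{q^k}/\FF_q}(x^{q^k+1})\Bigr).
\]
This form is nondegenerate. It is preserved by the subgroup $G\subset A^\times$
of order $p$. The bicharacter $b$ is nontrivial on every nonzero $G$-stable
subgroup. Indeed, if $p$ is odd then $q$ has order $2k$ modulo $p$, so $A$ is a
simple $G$-module. If $p=2$ then $k=1$ and $b(x,x)\ne1$ for $x\neq0$.

The obstruction groups $H^3(G,A)$ and $H^4(G,\mathbb C^*)$ vanish. By
\cite[Theorem 7.12 and Section 8]{ENO3}, there is a faithfully graded
$G$-crossed braided category $\D$ with trivial component $\C(A,Q)$ that induces
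the given action. Then $\C=\D^G$ is nondegenerate and solvable of dimension $N$.

Let $X\in\D$ be simple of degree $g\ne1$. The crossed braiding gives
$a\ot X\cong X\ot a\cong g(a)\ot X$ for $a\in A$. As $g-1$ is invertible on $A$,
every $a$ fixes $X$. Hence
\begin{equation}\label{XX}
X\ot X^*\cong\bigoplus_{a\in A}a
\end{equation}
and $d_X=q^k$. So $\D$ and $\C$ are integral.

Let $\cL\subseteq\C$ be symmetric, and put $\E=\Rep(G)$. The elements of $A$ that
occur in images of objects of $\cL$ form a $G$-stable subgroup. Since
$\E'\to\C(A,Q)$ is braided, $b$ is trivial on this subgroup, so the subgroup is
zero. By \eqref{XX}, no object of degree $g\ne1$ occurs either. Thus
$\cL\subseteq\E$ and $(\cL')_{ad}\supseteq(\E')_{ad}$. If $Y\in\E'$ is a simple
object lying over a nonzero orbit $Ga$, then $g(a)-a\ne0$ occurs in the image of
$Y\ot Y^*$. So $(\E')_{ad}\not\subseteq\E$, and $\C$ is not group-theoretical by
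Theorem \ref{criterion}.
\end{proof}

\begin{theorem}\label{wgt}
Let $\C$ be a weakly group-theoretical integral modular category whose dimension
$N$ is not exceptional. Then $\C$ is group-theoretical.
\end{theorem}

\begin{proof}
By Theorem \ref{split}, we may assume that $p^2\mid N$ for every prime
$p\mid N$.

\textbf{Case (i):} $N$ is even. Since $4q^2$ is exceptional for every odd prime
$q$, the number $N$ is a power of $2$. Theorem \ref{criterion} applies.

\textbf{Case (ii):} $N$ is odd. Let $\E=\Rep(G)$ be a maximal Tannakian
subcategory. By Theorem \ref{core}, $\C_G^0=\C(A,Q)$ and $N=|G|^2|A|$. If $G$
acts trivially on $A$, each simple $Y\in\E'$ maps to a multiple of one invertible
object. Then $Y\ot Y^*\in\E$, and $\C$ is group-theoretical by Theorem
\ref{criterion}.

Suppose that the action is nontrivial. If $W\subseteq A$ is $G$-stable, then
$\C(W\cap W^\perp,Q)^G$ is a symmetric, hence Tannakian, subcategory containing
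$\E$. So $W\cap W^\perp=0$. Therefore $A$ is an orthogonal sum of minimal
$G$-stable subgroups. One of these is a nontrivial self-dual simple
$\FF_qG$-module $W$, for some prime $q$.

The image of $G$ in ${\rm GL}(W)$ is solvable \cite{FT}. Let $P$ be a minimal
normal subgroup of it. Then $P$ is an elementary abelian $p$-group, and $p\ne q$
because $W$ is simple. By Clifford's theorem, the isomorphism classes of simple
$\FF_qP$-submodules of $W$ are nontrivial and form one $G$-orbit. Their number is
odd, so duality fixes one of them. This means that $-1$ is a power of $q$ modulo
$p$. Hence $q$ has even order $2k$ modulo $p$, with $p\mid q^k+1$, and the
submodule has dimension $2k$. So $p^2q^{2k}$ divides $|G|^2|A|=N$, a
contradiction.
\end{proof}

\section{odd cube-free dimension}

The bulk of this section proves the following statement.

\begin{theorem}\label{key}
Let $\C$ be a modular category of dimension $N=M^2$, where $M>1$ is odd and
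square-free. Then $\C$ has a nontrivial invertible object or a nontrivial
symmetric subcategory.
\end{theorem}

Until Subsection \ref{conclusions} we assume that $\C$ is a counterexample.

Let $\VV$ be the Hermitian space with orthonormal basis $e_X$, $X\in\Irr(\C)$,
and put $\bd=\sum d_Xe_X$. For $\cS\subseteq\Irr(\C)$, let $\VV_\cS$ be the span
of the $e_X$ with $X\in\cS$. Let $P_\cS$ be the orthogonal projection onto it,
and put $e_\cS=\sum_{X\in\cS}e_X$. We identify $\VV$ with the complexified
Grothendieck ring, so that $\chi_Y(v)=(\tilde Sv)_Y/d_Y$ for $v\in\VV$.

For each prime $p\mid M$ we will find a set $\G_p$ of simple objects, such that
$\bigcap_p\G_p$ generates a symmetric subcategory. It may help to keep in mind
$\mathcal Z(\Vec_G)$ with $|G|=M$. There one can take for $\G_p$ the objects
supported on elements of order prime to $p$, and the intersection gives
$\Rep(G)$.

\subsection{The action of the modular group}

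Let $\xi=M^{-1}\sum_Xd_X^2\theta_X$, and let $\rho$ be as in Theorem
\ref{congruence}. Write $\rho(\fs)=c'\tilde S/M$ and $\rho(\ft)=cT$. Then
$c'^4=1$ and $c'c^3\xi=1$. The first row of $\tilde S$ is rational, so
$G_ae_\one=\pm e_\one$. From $G_a\rho(\ft)G_a^{-1}=\rho(\ft)^{a^2}$ we get
$c^{a^2}=c$ for all $a$, whence $c^{24}=1$ and $\xi^8=1$. As $\xi$ lies in a
cyclotomic field of odd order, $\xi=\pm1$. We may therefore choose
\[
\rho(\fs)=S:=\xi\tilde S/M,\qquad \rho(\ft)=T.
\]
This is a unitary representation of
$\Gamma=\SL_2(\ZZ/N^3)=\prod_{p\mid M}\Gamma_p$, where $\Gamma_p$ is the factor
at $p$. We usually omit $\rho$ from the notation. The $G_a$ are now permutation
matrices fixing $e_\one$ and $\bd$, and $G_{-1}=S^2$ is duality.

Let $\Gamma_{p'}$ be the product of the factors other than $\Gamma_p$, and write
$S=S_pS_{p'}$ and $T=T_pT_{p'}$ accordingly. The group $\Gamma_p$ is generated by
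the $p$-components of $\ft$ and $\fu=\fs\ft\fs^{-1}=\fs^{-1}\ft\fs$. Checking on
$\fs$ and $\ft$, we see that
\[
\sigma_a(\rho(\gamma))=\rho\bigl(\diag(a,1)\,\gamma\,\diag(a,1)^{-1}\bigr).
\]
So $\rho(\Gamma_p)$ has entries in a cyclotomic field of $p$-power order. If
$a=a_pa_{p'}$ is the decomposition of $a$ into its components, then
\begin{equation}\label{galois}
\sigma_a(S_p)=G_{a_p}S_p=S_pG_{a_p}^{-1},\qquad
\sigma_a(S_{p'})=S_{p'}G_{a_{p'}}^{-1}.
\end{equation}
Taking $a=-1$ shows that $S_p$ and $S_{p'}$ are symmetric. For a unit $k$ at $p$,
the Bruhat decomposition in $\Gamma_p$ gives
\begin{equation}\label{bruhat}
S_p^{-1}T_p^kS_p=T_p^{-1/k}G_{-1/k}S_pT_p^{-1/k}.
\end{equation}

The next result is the basis for all that follows. The idea of reducing traces of
cyclic rotations modulo a prime comes from the proofs of Cauchy's theorem in
\cite{KSZ,NS1}.

\begin{proposition}\label{integrality}
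For every prime $\ell$, the matrices in $\rho(\Gamma_{\ell'})$ are integral at
all primes above $\ell$. (Here $\Gamma_{\ell'}=\Gamma$ if $\ell\nmid M$.)
\end{proposition}

\begin{proof}
Fix a prime $\fl$ above $\ell$. It suffices to treat $U=S^{-1}T_{\ell'}S$, which
is a linear combination of the $L_V$. Suppose that $U$ is not $\fl$-integral.
Choose $c\in\fl$ such that $cU$ is $\fl$-integral and nonzero modulo $\fl$. Write
$cU=\sum_Vy_VL_V$. The $y_V$ are the entries of $cUe_\one$, so they are
$\fl$-integral.

Let $m$ be a power of $\ell$ such that $T^m=T_{\ell'}$, such that $x^m=x$ on the
residue field, and such that $(cU)^m\equiv0\pmod\fl$. This is possible because
$U$ has finite order. The $L_V$ commute, so
$\sum_Vy_VL_V^m\equiv(cU)^m\equiv0$.

The $m$th roots of a given root of unity are all congruent modulo a prime above
$\fl$. So Theorem \ref{indicator} gives
\[
(ST^mL_VT^{-m}S^{-1})_{XY}\equiv\eta_{XY}\,(L_V^m)_{XY},
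\]
where the root of unity $\eta_{XY}$ does not depend on $V$. Summing over $V$, we
get $c\,ST_{\ell'}UT_{\ell'}^{-1}S^{-1}\equiv0$. But
$\fs\ft\fu\ft^{-1}\fs^{-1}=\ft^{-1}\fu\ft$, so this matrix equals
$T_{\ell'}^{-1}(cU)T_{\ell'}$. This contradicts the choice of $c$.
\end{proof}

\subsection{Blocks}

For each prime $p\mid M$ fix a prime $\fp$ above it in the cyclotomic field of
order $N^3$. We say that $X$ and $Y$ lie in the same \textbf{$p$-block} if
$\chi_X(V)\equiv\chi_Y(V)\pmod\fp$ for all objects $V$.

Now fix $p$. The letter $\ell$ will denote a prime divisor of $M/p$, and $\fl$
the chosen prime above it. A block is a $p$-block unless we say otherwise. Call
$Y$ \textbf{generic} if $T_pe_Y\ne e_Y$. Put
\[
F=pS_p,\qquad K=\xi(M/p)S_{p'},\qquad \varphi_v(Y)=(Kv)_Y/d_Y .
\]
Then $\tilde S=FK=KF$ and $K^*K=M^2/p^2$, and $K$ commutes with $\Gamma_p$.

\begin{lemma}\label{blocks}
\begin{enumerate}
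\item[(a)] For every block $B$, the space $\VV_B$ is $\Gamma_p$-stable.
\item[(b)] If $p\mid d_Y$, then $\{Y\}$ is a block and $e_Y$ is
$\Gamma_p$-invariant. We call the remaining blocks \textbf{full}.
\item[(c)] The entries of $F$ are algebraic integers. If $B$ is full, there is
$c\not\equiv0$ with $F_{XY}\equiv c\,d_Xd_Y\pmod\fp$ for all $X,Y\in B$. Moreover
$B$ contains a generic object.
\item[(d)] Let $v$ have integer entries. Then $\varphi_v(Y)$ is an algebraic
integer if $p\nmid d_Y$. For each $\ell$, the function $\varphi_v$ is
$\fl$-integral, and is constant modulo $\fl$ on $\ell$-blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The functions $Y\mapsto\chi_Y(v)$, with $v$ $\fp$-integral, form a subring of
finite index in the ring of all $\fp$-integral functions. By lifting idempotents,
the indicator function of $B$ is in this subring. So $S^{-1}P_BS$ is
$\fp$-integral. By Proposition \ref{integrality}, so is $\Pi=S_p^{-1}P_BS_p$.

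The entries of $\Pi$ lie in a field with only one prime above $p$. They are
integral at all other primes, again by Proposition \ref{integrality}. All Galois
conjugates of $\Pi$ are orthogonal projections. So its diagonal entries are
algebraic integers with all conjugates in $[0,1]$, that is, they are $0$ or $1$.
Hence $\Pi$ is diagonal. It follows that $P_B$ commutes with both $T_p$ and
$S_pT_pS_p^{-1}$.

(b) The indicator function of $Y$ is given by
$v=(d_Y^2/N)\sum_V\overline{\chi_Y(V)}\,e_V$, which is $\fp$-integral. So $\{Y\}$
is a block, and $\Gamma_p$ acts on $e_Y$ by a character. The vector
$S_{p'}e_\one$ is fixed by $T_p$, and its $Y$-coordinate has absolute value
$d_Y/M\ne0$. So $T_pe_Y=e_Y$, and the character is trivial.

(c) We have $F_{YX}=d_Y\chi_Y(K^{-1}e_X)$. By Proposition \ref{integrality},
$K^{\pm1}$ is integral at primes above $p$, and $F$ is integral at all other
primes. So $F$ is integral. On $B$ we get $F_{YX}\equiv c_Xd_Y$, and symmetry
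gives $c_X\equiv c\,d_X$. Since $\chi_Y(e_\one)=1$ and $K$ is invertible at $\fp$,
row $Y$ of $F$ is nonzero modulo $\fp$. By (a), $c\not\equiv0$. If $B$ had no
generic object, $\Gamma_p$ would act trivially on $\VV_B$, and $F$ would equal $p$
there.

(d) We have $\varphi_v(Y)=\chi_Y(F^{-1}v)$. The matrix $F^{-1}$ is integral away
from $p$, and $K$ is integral above $p$.
\end{proof}

Let $B_\one$ be the block of $\one$, and put $w=Fe_\one$. By \eqref{galois} and
Lemma \ref{blocks}, $w$ is an integer vector with support exactly $B_\one$. Also
$\|w\|^2=p^2$ and $Kw=\bd$. Duality fixes $w$, so it preserves $B_\one$, and it
acts freely on $B_\one\setminus\{\one\}$. Hence every eigenvalue of $T_p$ on
$\VV_{B_\one}$ other than $1$ has even multiplicity.

Let $\VV_B'$ be the orthogonal complement of the $\Gamma_p$-invariants in
$\VV_B$. It is spanned by the $\Gamma_p$-translates of the generic $e_Y$ with
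$Y\in B$. Let
\[
J_B=P_BK\colon\VV_{B_\one}\to\VV_B .
\]
This map commutes with $\Gamma_p$.

\begin{lemma}\label{generic}
There are a sign $\ep$ and an integer $\delta$ such that $w_Z=\ep$ and
$d_Z=\delta$ for all generic $Z\in B_\one$. For these $Z$ we have
$\ep Ke_Z=P_{\cS_Z}\bd$. The sets $\cS_Z$ partition the generic objects, are
unions of $\ell$-blocks for each $\ell$, and satisfy $\cS_Z\cap B_\one=\{Z\}$.
On $\VV'_{B_\one}$, we have $J_{B_\one}=\ep\delta$, and $J_B^*J_B$ is a scalar
$\nu_B>0$ for each full block $B$.
\end{lemma}

\begin{proof}
Let $Z$ run over the $h$ generic objects of $B_\one$, and $Y$ over all generic
objects. The numbers $k_{ZY}=\varphi_{e_Z}(Y)$ are algebraic integers. Since $K$
commutes with $T_p$ and $Kw=\bd$, we have
\[
\sum_Zw_Zk_{ZY}=1,\qquad
\sum_Yd_Y^2=\frac{M^2}{p^2}\sum_Zw_Z^2,\qquad
\sum_Yd_Y^2\sum_Z|k_{ZY}|^2=\frac{M^2}{p^2}\,h .
\]
For a nonzero cyclotomic integer $k$, the average of the Galois conjugates of
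$|k|^2$ is at least $1$. Average the third equation and compare it with the
second. We find that $w_Z=\pm1$, and that for each $Y$ exactly one $k_{ZY}$ is
nonzero. By the first equation, that one equals $w_Z$.

So $w_Z\varphi_{e_Z}$ is the indicator function of a set $\cS_Z$, and these sets
partition the generic objects. By Lemma \ref{blocks}(d), $\cS_Z$ is a union of
$\ell$-blocks. By Lemma \ref{blocks}(a) at each $\ell$, the space $\VV_{\cS_Z}$
is $\Gamma_{p'}$-stable. It contains $Ke_Z$, so $Z\in\cS_Z$.

Thus $e_Z$ is an eigenvector of the symmetric matrix $J_{B_\one}$, with
eigenvalue $w_Zd_Z$. It is also an eigenvector of $J_B^*J_B$. Both matrices
commute with $F$, which has no zero entry on $B_\one$. So these eigenvalues do
not depend on $Z$. Finally $\nu_B>0$, since $B$ contains a generic object.
\end{proof}

\begin{lemma}\label{level}
We have $T_p^p=1$.
\end{lemma}

\begin{proof}
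By Lemma \ref{generic}, it is enough to check this on $B_\one$. Let $D$ be the
set of $X\in B_\one$ with $T_p^pe_X=e_X$, and suppose that $D\ne B_\one$. The
multiset of eigenvalues of $T_p$ on $B_\one\setminus D$ is stable under
$\lambda\mapsto\lambda^{a^2}$, and its multiplicities are even. So it has at
least $p(p-1)$ elements, and their sum is zero. Hence $v=P_Dw$ satisfies
$\|v\|^2\le p$, and by \eqref{bruhat}
\[
\ip{T_pv}{v}=\ip{T_pw}{w}=p\,w_\one\ne0 .
\]
This forces $w_\one=1$, $\|v\|^2=p$, and $T_p=1$ on $\VV_D$.

We have $v=Fe'$, where $e'$ is the average of $e_\one$ over the group generated
by $S_p^{-1}T_p^pS_p$. Upper triangular matrices fix $e_\one$. So $e'$ is also
the average of $e_\one$ over the kernel of $\Gamma_p\to\SL_2(\FF_p)$. This kernel
is normal, so $T_pe'=e'$. Thus $v$ is fixed by $T_p$ and $S_pT_pS_p^{-1}$, and is
$\Gamma_p$-invariant. So is $P_D\bd=J_{B_\one}v$.

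Let $Y\in D$. The entries $F_{XY}$ with $X\in B_\one\setminus D$ are nonzero
algebraic integers permuted by the Galois group. By the inequality of arithmetic
and geometric means, $\sum_X|F_{XY}|^2\ge p(p-1)$. The invariant component $e$ of
$e_Y$ does not contribute to these entries, so $p^2\|e\|^2+p(p-1)\le p^2$. That
is, $\|e\|^2\le1/p$. Summing over the at most $p$ elements of $D$, we see that
the invariants in $\VV_{B_\one}$ have dimension at most one.

Hence $P_D\bd=v$, and $P_D\tilde Sv=FJ_{B_\one}v=pv$. By Lemma \ref{symmetric},
$D$ generates a nontrivial symmetric subcategory, contrary to our assumption.
\end{proof}

\subsection{The structure of a full block}

By Lemma \ref{level} and Theorem \ref{congruence}, $\Gamma_p$ acts through
$\SL_2(\FF_p)$. The group $\Delta=\FF_p^\times$ permutes each block through the
matrices $G_a$. Put $\zeta=e^{2\pi i/p}$. For $j\in\FF_p$, let $P_j$ be the
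projection onto the $\zeta^j$-eigenspace of $T_p$, and let $B^j$ be the
corresponding subset of a block $B$. By \eqref{bruhat}, for $x,y\in P_0\VV$,
\begin{equation}\label{polar}
\ip{P_jFx}{Fy}=p\ip xy+\sum_{k\in\Delta}\zeta^{-jk}\ip{G_{-1/k}Fx}{y}.
\end{equation}

Let $\UU$ be the space of $\Delta$-invariant vectors in $P_0\VV$. The operator
$A=P_0F$ preserves $\UU$ and its lattice of integer vectors, and it is
self-adjoint on $\UU$. Taking $j=0$ in \eqref{polar} gives $(A-p)(A+1)=0$ on
$\UU$. Taking $j\neq0$ gives
\begin{equation}\label{polarU}
\ip{P_jFx}{Fy}=\ip{x}{(p-A)y}\qquad(x\in P_0\VV,\ y\in\UU).
\end{equation}
The $p$-eigenspace of $A$ is the space of $\Gamma_p$-invariants.

Let $B$ be a full block. By Lemma \ref{blocks}(c), $A$ has rank at most one
modulo $p$ on the integer vectors of $\UU\cap\VV_B$. So its $(-1)$-eigenspace
there has dimension at most one. Now $P_B\bd=F(J_Be_\one)$, with
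$J_Be_\one\in\UU$, and $B$ contains generic objects. Therefore:
\begin{itemize}
\item the $(-1)$-eigenspace of $A$ in $\UU\cap\VV_B$ is a line;
\item $\|P_{B^j}\bd\|$ is nonzero and independent of $j\ne0$;
\item for each $y\in\UU\cap\VV_B$ there is a scalar $\beta$ such that
\begin{equation}\label{beta}
P_jFy=\beta\,P_{B^j}\bd\qquad\text{for all }j\ne0 .
\end{equation}
\end{itemize}

Write $F=\sum_{k\in\Delta}\zeta^kR_k$ with integer matrices $R_k$, and put
$R=R_1$. By \eqref{galois}, $G_aR=RG_a^{-1}$ and $F=R\fg$, where
$\fg=\sum_k\zeta^kG_k$. The Gauss sum $\fg$ equals $-1$ on $\Delta$-invariant
vectors, and $\fg^*\fg=p$ on their orthogonal complement.

Let $x\in P_0\VV$ be orthogonal to $\UU$. Apply \eqref{polar} with both vectors
equal to $\fg^{-1}x$. We have $\sum_kG_{-1/k}Rx=0$, and
$\sum_k\zeta^{-jk}G_{-1/k}=G_{-j}\fg^*$ for $j\neq0$. Hence
\begin{equation}\label{norms}
\|P_0Rx\|^2=\|x\|^2,\qquad \|P_jRx\|^2=\|x\|^2+\ip{G_{-j}Rx}{x}\quad(j\ne0).
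\end{equation}
Moreover, if $x\in\VV_B$ then $P_jRx$ is orthogonal to $\bd$ for $j\ne0$, by
\eqref{polarU}.

A \textbf{root} of a $\Delta$-orbit $O\subseteq B^0$ is a vector $e_Y-e_{Y'}$
with $Y\ne Y'$ in $O$.

\begin{lemma}\label{roots}
Let $B$ be a full block.
\begin{enumerate}
\item[(a)] If $x$ is a root of an orbit in $B^0$, then $\|P_jRx\|^2=2$ for all
$j\ne0$.
\item[(b)] Suppose that $B^0$ contains an orbit of even size. Then the generic
objects of $B$ have a common dimension $\delta_B$. The sets $B^j$, $j\ne0$, and
the orbits in $B^0$ with more than one element, have a common size $g_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be an orbit of size $t\ge2$, and let $x$ be a root of $O$. All dimensions
are odd, which has two consequences. First, $\|P_jRx\|^2$ is even for $j\neq0$,
because $P_jRx\perp\bd$. Second, by \eqref{beta}, the entries of $Re_O=-Fe_O$ at
the generic objects of $B$ all have the same parity.

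The integer vector $P_0Rx$ has squared length $2$ and sums to zero on every
orbit. So it is a root of some orbit $O^*$. Since $P_0R$ preserves inner products
of roots, $O^*$ depends only on $O$.

We claim that $O^*\ne O$. Suppose otherwise. As $\Delta$ is transitive on $O$, we
can choose $j$ and $j'$ with $\ip{G_{-j}Rx}{x}>0$ and $\ip{G_{-j'}Rx}{x}<0$. These
numbers are even by \eqref{norms}. So $G_{-j}P_0Rx=x$ and $G_{-j'}P_0Rx=-x$. Thus
any two elements of $O$ are swapped by an element of the cyclic group $\Delta$.
Hence $t=2$ and $x\equiv e_O\pmod2$. By \eqref{norms}, $P_{j'}Rx=0$. So all
generic entries of $Rx$ are even. But $\|P_jRx\|^2=4$, so $P_jRx=\pm2e_Z$ for some
$Z$. This is not orthogonal to $\bd$, and the claim follows.

By \eqref{norms}, $P_jR$ is now an isometry on the span of the roots of $O$. This
proves (a). As $P_jRx\perp\bd$, it has the form $e_Z-e_{Z'}$ with $d_Z=d_{Z'}$.
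Vectors of this form with pairwise inner products $1$ share their positive term
or share their negative term. So there is an injection $Y\mapsto Z(Y)$ from $O$
to $B^j$, with $d_{Z(Y)}$ constant, and a fixed sign such that
$P_jRe_Y\mp e_{Z(Y)}$ is independent of $Y$. Consequently
\[
P_jRe_O\equiv\pm e_{Z(O)}\pmod t .
\]

If $t$ is even, the entries of $P_jRe_O$ on $B^j$ are therefore all odd, so
$Z(O)=B^j$. Then the objects of $B^j$ have equal dimension. This dimension does
not depend on $j$, since $\|P_{B^j}\bd\|$ does not. For any other orbit $O$ with
$t\ge2$, the vector $P_jRe_O$ is now constant on $B^j$ by \eqref{beta}. The
congruence again gives $Z(O)=B^j$.
\end{proof}

\subsection{The block of the unit object}

Put $u=(p-A)e_\one=pe_\one-P_0w$. Then $Au=-u$, so $u\in\VV'_{B_\one}$. By
\eqref{polarU}, the number $g=u_\one$ equals $\|P_jw\|^2=|B_\one^j|$ for all
$j\neq0$. So $g$ is even and positive. We also have
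\[
\|u\|^2=(p+1)g,\qquad \ip wu=-g,\qquad P_jFu=(p+1)P_jw\quad(j\ne0).
\]

\begin{lemma}\label{orbit}
There is an orbit $O\subseteq B_\one^0$ of size $g$ such that all $X\in O$ satisfy
\[
w_X=-u_X=\ep,\qquad d_X=\delta,\qquad K_{X\one}=0.
\]
The vector $P_0w-\ep e_O$ is $\Gamma_p$-invariant.
\end{lemma}

\begin{proof}
For $X\in B_\one^0$ put $r_X=1-p\,\varphi_{e_\one}(X)$. By \eqref{galois} and
Lemma \ref{blocks}(d), this is an integer congruent to $1$ modulo $p$. We have
$Ku=pKe_\one-P_0\bd$ and $J_{B_\one}u=\ep\delta u$, so
\[
r_Xd_X=-\ep\delta u_X .
\]
In particular $u_X\neq0$. Also $\ip\bd u=\ip{J_{B_\one}w}{u}=-\ep\delta g$.
Combining these,
\[
\sum_{X\in B_\one^0}\frac{u_X^2}{r_X}=g=\sum_{X\in B_\one^0}\frac{u_X^2}{p+1}.
\]
If $r_X\notin\{1,p+1\}$ then $1/r_X<1/(p+1)$. So either some $r_X$ equals $1$, or
all of them equal $p+1$.

Suppose that they all equal $p+1$. Then $P_{B_\one^0}\bd$ is a multiple of $u$,
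and $P_{B_\one^0}\tilde Su=-\ep\delta u$. Lemma \ref{symmetric} and our assumption
on $\C$ give $B_\one^0=\{\one\}$ and $\delta=1$. Then the generic objects of
$B_\one$ are invertible, a contradiction.

So choose $X$ with $r_X=1$, and let $O$ be its orbit. On $O$ we have
$K_{X\one}=0$ and $d_X=-\ep u_X\delta$. For generic $Z\in B_\one$, Lemma
\ref{generic} gives $\tilde S_{XZ}=\ep\delta F_{XZ}$, and this is divisible by
$d_X$. Hence $u_X$ divides $F_{XZ}$ and $R_{ZX}$ for all $X\in O$.

By \eqref{beta}, the vector $P_1Fe_O$ is constant on $B_\one^1$. By
\eqref{polarU}, its inner product with $w$ is $|O|\,u_X$. Its $g$ entries are
divisible by $u_X$, so $g$ divides $|O|$. Thus $|O|$ is even, and $|O|=g$ by Lemma
\ref{roots}(b). For a root $x$ of $O$, the vector $P_1Rx$ is divisible by $u_X$
and has squared length $2$. So $u_X=-\ep$. Since $X\ne\one$, we have $w_X=-u_X$.

Finally, $P_0w-\ep e_O$ lies in $\UU\cap\VV_{B_\one}$ and is orthogonal to $u$. So
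it is in the $p$-eigenspace of $A$.
\end{proof}

\subsection{The other blocks}

Fix $X\in O$, and let $H\subset\Delta$ be its stabilizer, of index $g$. For
$a\notin H$ put $x_a=e_X-G_ae_X$. This vector lies in $\VV'_{B_\one}$. Our goal is
to show that $Ke_X$ has the form found in Lemma \ref{generic} for generic objects.

\begin{lemma}\label{matching}
Let $B$ be a full block.
\begin{enumerate}
\item[(a)] The conclusions of Lemma \ref{roots}(b) hold for $B$. If
$\ell\mid\delta_B$, then $\Gamma_\ell$ acts trivially on $\VV'_B$.
\item[(b)] For $a\notin H$ we have $J_Bx_a=\delta_B(e_{\cS}-e_{\cS'})$, where
$\cS\ne\cS'$ are $H$-orbits of size $n_B=\nu_B/\delta_B^2$.
\item[(c)] For $\gamma\in\Gamma_{p'}$, the map $P_B\gamma$ is a scalar multiple of
$J_B$ on $\VV'_{B_\one}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $a$ of order two modulo $H$. Then $J_Bx_a$ is nonzero and is negated by
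$G_a$. So $B^0$ contains an orbit of even size. If $\ell\mid\delta_B$, the generic
$e_Y$ with $Y\in B$ are $\Gamma_\ell$-invariant, by Lemma \ref{blocks}(b) at
$\ell$. So are their $\Gamma_p$-translates.

(b) For generic $Z\in B_\one$ the vector $Ke_Z$ is rational. By \eqref{galois},
every $G_{c}\in\Gamma_{p'}$ therefore fixes $e_Z$, and hence fixes
$\VV'_{B_\one}$. It follows that $J_Bx_a$ is an integer vector.

Let $\ell\mid\delta_B$. Since $S_\ell$ is trivial on $\VV'_B$ and
$Kx_a$ is orthogonal to the $\Gamma_p$-invariants, we have
$J_Bx_a=P_BS_\ell^{-1}Kx_a$. The matrix $S_\ell^{-1}K$ is $M/p$ times an element
of $\pm\rho(\Gamma_{\ell'})$. By Proposition \ref{integrality}, $\ell$ divides
$J_Bx_a$. As $\delta_B$ is a square-free divisor of $M/p$, the vector
$J_Bx_a/\delta_B$ is integral.

This vector has squared length $2n_B$, is $H$-invariant, and sums to zero on every
$\Delta$-orbit. Each set $\cS_Z\cap B$ has $n_B$ elements, so $g_B=n_Bg$. Since
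$\Delta$ is cyclic, the $H$-orbits inside a $\Delta$-orbit of size $g_B$ have size
$n_B$. This gives (b).

(c) The $(-1)$-eigenspace of $A$ in $\UU\cap\VV_B$ is a line, so
$P_B\gamma u=cJ_Bu$ for some $c$. Applying $P_jF$ gives
$P_B\gamma P_jw=cJ_BP_jw$ for $j\ne0$. Now apply $P_{\cS_Z}$, which commutes with
$\Gamma_{p'}$. We get $P_B\gamma e_Z=cJ_Be_Z$ for all generic $Z\in B_\one$. Both
maps commute with $\Gamma_p$, so they agree on $\VV'_{B_\one}$.
\end{proof}

Call $y\in\VV$ \textbf{separated} if $y$ and $G_ay$ have disjoint supports for all
$a\notin H$. The support of such a vector contains no $\Delta$-fixed object, so it
meets only full blocks.

\begin{lemma}\label{values}
Let $\gamma\in\Gamma_{p'}$, and suppose that $y=\gamma e_X$ is separated. If
$Y\in B$ is in the support of $y$, then
\[
\varphi_u(Y)=-\ep\,\varphi_{x_a}(Y)=\pm\delta_B/d_Y\qquad\text{for all }a\notin H.
\]
\end{lemma}

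\begin{proof}
Put $y'=P_By$, and let $c$ be the scalar in Lemma \ref{matching}(c). Then $y'$ is
$H$-invariant and separated, and $y'-G_ay'=cJ_Bx_a$. So $c\ne0$. By Lemma
\ref{matching}(b), $y'$ is supported on a single $H$-orbit, of size $n_B$. Its
value there is $c(Kx_a)_Y=\pm c\,\delta_B$. The vector $J_Bu$ is real and
$\Delta$-invariant, and it lies in $\VV'_B$. Hence
\[
n_B\,c\,(Kx_a)_Y(Ku)_Y=\ip{y'}{J_Bu}=c\,\nu_B\,u_X=-\ep\,c\,n_B\delta_B^2 .
\]
This gives $(Ku)_Y=-\ep(Kx_a)_Y$.
\end{proof}

\begin{lemma}\label{separated}
For every $\gamma\in\Gamma_{p'}$, the vector $\gamma e_X$ is separated.
\end{lemma}

\begin{proof}
We induct on the number of nontrivial components of $\gamma$. Suppose that
$y=\gamma e_X$ is separated and that $\gamma$ has trivial $\ell$-component. Let
$\eta\in\Gamma_\ell$. We show that $\eta y$ is separated. With congruences taken
modulo $\fl$, put
\[
\Omega_0=\{Y:\varphi_u(Y)\equiv0\},\qquad
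\Omega_1=\{Y:\varphi_u(Y)\equiv-\ep\varphi_{x_a}(Y)\not\equiv0
\text{ for all }a\notin H\}.
\]
By Lemma \ref{blocks}(d), both are unions of $\ell$-blocks. So their spans are
$\Gamma_\ell$-stable. The set $\Omega_0$ is $\Delta$-stable.

For $a\notin H$, the set $\Omega_1$ is disjoint from its translate by $G_a$.
Indeed, suppose that $G_ae_Y=e_{Y'}$. Then $\varphi_u(Y')=\varphi_u(Y)$ and
$\varphi_{x_a}(Y')=-\varphi_{x_{1/a}}(Y)$. As $\ell$ is odd, $Y$ and $Y'$ cannot
both lie in $\Omega_1$.

Lemma \ref{values} for the vector $e_X$, together with $d_X=\delta$, gives
$X\in\Omega_1$. Therefore
\begin{equation}\label{orth}
\ip{\eta y}{G_ay}=\ip{\eta e_X}{G_ae_X}=0\qquad(a\notin H).
\end{equation}

Lemma \ref{values} also gives $y=y_0+y_1$, with $y_i$ supported on $\Omega_i$. It
shows further that the support of $y_0$ meets only blocks $B$ with
$\ell\mid\delta_B$. By Lemma \ref{matching}(a), the vector $y_0-G_ay_0$ is
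$\Gamma_\ell$-invariant. Considering supports, \eqref{orth} reduces to
$\ip{\eta y_0}{G_ay_0}=0$. So
\[
\ip{\eta y_0}{y_0}=\ip{\eta y_0}{y_0-G_ay_0}=\ip{y_0}{y_0-G_ay_0}=\|y_0\|^2 .
\]
Hence $\eta y_0=y_0$. Now $y_0$ is separated and supported on $\Omega_0$, while
$\eta y_1$ is supported on $\Omega_1$. So $\eta y=y_0+\eta y_1$ is separated.
\end{proof}

\begin{proposition}\label{local}
There is a set $\G_p\subseteq\Irr(\C)$ containing $\one$, which is a union of
$\ell$-blocks for every $\ell\ne p$, such that $P_{\G_p}\bd$ is
$\Gamma_p$-invariant.
\end{proposition}

\begin{proof}
Let $X\in O$. By Lemma \ref{separated}, $Ke_X$ is separated. So it is supported on
full blocks, and it agrees with $Kx_a$ on its support. Hence the numbers
$k_Y=\ep\varphi_{e_X}(Y)$ are all rational integers. They satisfy
\[
\sum_Yd_Y^2k_Y^2=\|Ke_X\|^2=\frac{M^2}{p^2}=\ep\ip{Ke_X}{Kw}=\sum_Yd_Y^2k_Y .
\]
So every $k_Y$ is $0$ or $1$. That is, $\ep Ke_X=P_{\cS_X}\bd$ for a set $\cS_X$
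of non-generic objects. By Lemma \ref{blocks}(d), $\cS_X$ is a union of
$\ell$-blocks. These sets, for $X\in O$, are disjoint because the vectors $Ke_X$
are orthogonal. They do not contain $\one$, because $K_{X\one}=0$.

Let $\G_p$ be the set of non-generic objects that lie in none of these sets. The
generic objects form a union of $\ell$-blocks by Lemma \ref{generic}, so $\G_p$
does too. Finally $P_{\G_p}\bd=K(P_0w-\ep e_O)$, which is $\Gamma_p$-invariant by
Lemma \ref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\G=\bigcap_{p\mid M}\G_p$. For $q\ne p$ the set $\G_q$ is a union of
$p$-blocks, so $P_{\G_q}$ commutes with $\Gamma_p$. Hence $P_\G\bd$ is
$\Gamma_p$-invariant for every $p$. In particular it is fixed by $S$, so
$\tilde SP_\G\bd=\xi MP_\G\bd$. By Lemma \ref{symmetric}, $\G$ generates a
symmetric subcategory, and $\sum_{Y\in\G}d_Y^2=M>1$. This contradicts our
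assumption on $\C$.
\end{proof}

\subsection{Conclusions}\label{conclusions}

\begin{proof}[Proof of Theorem \ref{cubefree}]
We induct on $N=\FPdim(\C)$. By Theorem \ref{split}, we may assume that $N=M^2$
with $M>1$ square-free.

Suppose that $\C$ has a nontrivial symmetric subcategory. It has the form
$\Rep(G)$ with $|G|$ dividing $M$, so $G$ is solvable. By induction $\C_G^0$ is
solvable, and hence so is $\C$.

Otherwise $\C_{pt}\ne\Vec$ by Theorem \ref{key}. The symmetric subcategory
$\C_{pt}\cap(\C_{pt})'$ is trivial, so $\C\cong\C_{pt}\boxtimes(\C_{pt})'$
\cite[Theorem 4.2]{M}. The first factor is solvable, being pointed with an abelian
group of simple objects. The second is solvable by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Theorems \ref{existence} and \ref{wgt}. For (c), Theorem
\ref{split} lets us assume that $p^2\mid N$ for all primes $p\mid N$. If $N$ is
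even, it is then a power of $2$, since it is not exceptional. So either $N$ has at
most two prime divisors, or $N$ is odd and cube-free. In both cases the category
is solvable, and (b) applies.
\end{proof}

\begin{remark}
Theorem \ref{main} decides whether a non-group-theoretical integral modular
category of dimension $N$ exists, except when $N$ is not exceptional, not
cube-free, and divisible by the squares of three odd primes. In particular it
covers all multiples of $4$.

The smallest $N$ left open is $3^3\cdot7^2\cdot19^2=477603$. Indeed, if $3$ is one
of the three primes, the other two are congruent to $1$ modulo $3$ and cannot be
$7$ and $13$. If it is not, then $N\ge5^3\cdot7^2\cdot11^2$. By Theorem
\ref{main}(b), a non-group-theoretical integral modular category in any of the
remaining dimensions would fail to be weakly group-theoretical, and so would
answer \cite[Question 2]{ENO2}.
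\end{remark}

\end{document}
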